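\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\mbs}{{\mathbb{S}^1}}
\newcommand{\La}{\lvert\nabla\rvert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof for the inextensible interface problem]{A Short Proof of Well-Posedness for the Inextensible Interface Problem in 2D Stokes Flow}
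\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia-Ju\'arez, Kuo and Mori proved that the motion of a closed inextensible elastic curve in a planar Stokes fluid is locally well posed for tangent angles in $h^{1,\gamma}$, and that the curve becomes smooth at once. We give a short, self-contained proof of their theorem. The evolution equation and the constraint are the imaginary and real parts of one equation, whose operator is $\frac14\La$ plus a bounded operator on $L^2$ that depends smoothly on the angle. This single bound is enough to find the tension, to run the contraction, and to obtain smoothness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

A simple closed curve $\Gamma$ of length $2\pi$ moves in a Stokes fluid that fills the plane and has unit viscosity on both sides of $\Gamma$. Let $\bm X(s,t)$, $s\in\mbs=\mathbb R/2\pi\mathbb Z$, be its counterclockwise arclength parametrization. We write $\bm\tau=\p_s\bm X$ for the tangent, $\bm n$ for the outer normal and $\kappa$ for the curvature, so that $\p_s\bm\tau=-\kappa\bm n$ and $\p_s\bm n=\kappa\bm\tau$. The velocity $\bm u$ and the pressure $p$ vanish at infinity and solve
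\begin{gather*}
\Delta\bm u=\nabla p,\qquad \nabla\cdot\bm u=0\qquad\text{in }\mathbb R^2\setminus\Gamma,\\
\llbracket\bm u\rrbracket=0,\qquad
\llbracket(\nabla\bm u+\nabla\bm u^{\rm T}-pI)\bm n\rrbracket=\bm F,\qquad
\p_t\bm X=\bm u(\bm X,t)\qquad\text{on }\Gamma.
\end{gather*}
The brackets denote the interior trace minus the exterior trace, and the force is
\begin{equation}\label{force}
\bm F=\Big(\p_s^2\kappa+\frac12\kappa^3\Big)\bm n+\p_s(\sigma\bm\tau).
\end{equation}
Its first term comes from bending. The tension $\sigma$ is a further unknown, the Lagrange multiplier of the constraint $\abs{\p_s\bm X}=1$.

\subsection{Boundary Integral Formulation and Main Result}

We identify $\mathbb R^2$ with $\mathbb C$. Thus $a\cdot b=\re(a\bar b)$, and real $2\times2$ matrices act on $\mathbb C$ as real-linear maps. The curve is described by a real periodic function $\varphi$ through
\[
\bm\tau=e^{i(s+\varphi)},\qquad \bm n=-i\bm\tau,\qquad \kappa=1+\p_s\varphi.
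\]
We call $\varphi$ \emph{closed} if $\int_\mbs\bm\tau\,ds=0$. In that case $\varphi$ determines $\bm X$ up to a translation, and the curve is a circle exactly when $\varphi$ is constant. The arc-chord constant is
\[
\abs{\varphi}_*=\abs{\bm X}_*=\inf_{s\ne\eta}\frac{\abs{\bm X(s)-\bm X(\eta)}}{\abs{s-\eta}},
\]
where $\abs{s-\eta}$ is the distance on $\mbs$. The velocity of the curve is the single layer potential
\[
\mc S\bm F(s)=\int_\mbs G\big(\bm X(s)-\bm X(\eta)\big)\bm F(\eta)\,d\eta,\qquad
G(\bm x)=\frac1{4\pi}\Big(-\log\abs{\bm x}\,I+\frac{\bm x\otimes\bm x}{\abs{\bm x}^2}\Big).
\]
In these variables the problem studied in \cite{GKM} is
\begin{equation}\label{system}
\p_t\varphi=-\bm n\cdot\p_s\mc S\bm F,\qquad 0=\bm\tau\cdot\p_s\mc S\bm F,
\end{equation}
with $\bm F$ given by \eqref{force}.

Let us describe the argument. The Frenet formulas show that
\begin{equation}\label{divform}
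\bm F=\p_s(\bm\tau w),\qquad\text{where}\quad w=\nu-i\,\p_s^2\varphi,\quad \nu=\sigma-\frac12\kappa^2.
\end{equation}
Also, \eqref{system} says that $\p_s\mc S\bm F=i\bm\tau\,\p_t\varphi$. The system is therefore the single complex equation
\begin{equation}\label{complex}
i\,\p_t\varphi+A(\varphi)\big(\nu-i\,\p_s^2\varphi\big)=0,\qquad
A(\varphi)w:=-\bar{\bm\tau}\,\p_s\mc S\,\p_s(\bm\tau w).
\end{equation}
Let $\La$ be the Fourier multiplier with symbol $\abs k$. In Section \ref{sec2} we prove that $A(\varphi)-\frac14\La$ is bounded on $L^2$ and is a smooth function of $\varphi$ in the $C^{1,\gamma}$ norm. In Section \ref{sec3} we solve the real part of \eqref{complex} for $\nu$. The imaginary part then takes the form
\begin{equation}\label{reduced}
\p_t\varphi+\frac14\La^3\varphi=M(\varphi)\,\p_s^2\varphi,
\end{equation}
where $M(\varphi)$ is again bounded on $L^2$ and smooth in $\varphi$. The semigroup gains almost three derivatives, so a right-hand side in $L^2$ suffices to control $\varphi$ in $C^{1,\gamma}$. Section \ref{sec4} solves \eqref{reduced} by contraction and deduces smoothness from the invariance of the equation under shifts of $s$.

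To state the result, let $h^{1,\gamma}$ be the closure of the smooth functions in the H\"older space $C^{1,\gamma}(\mbs)$. The next definition is that of \cite{GKM}, where closedness of the curves is a standing assumption.

\begin{defn}\label{defsol}
A pair $(\varphi,\sigma)$ is a strong solution on $[0,T]$ with datum $\varphi_0$ if
\[
\varphi\in C^1((0,T];C^{1,\gamma})\cap C((0,T];C^{4,\gamma}),\qquad \sigma\in C((0,T];C^{2,\gamma}),
\]
each $\varphi(t)$ is closed with $\abs{\varphi(t)}_*>0$, the equations \eqref{system} hold pointwise for $t>0$, and $\norm{\varphi(t)-\varphi_0}_{C^{1,\gamma}}\to0$ as $t\to0^+$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{GKM}}]\label{main}
Let $\gamma\in(0,1)$, and let $\varphi_0\in h^{1,\gamma}$ be closed with $\abs{\varphi_0}_*>0$. For some $T>0$ there is a strong solution on $[0,T]$ with datum $\varphi_0$, and $\varphi,\sigma\in C^\infty(\mbs\times(0,T])$. Every strong solution on $[0,T']$, $T'\le T$, with the same datum coincides with it, except that when $\varphi_0$ is a circle $\sigma$ is determined only up to an additive function of $t$.
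\end{thm}

The exception for the circle is unavoidable and is noted in \cite{GKM,KLMR}. Uniqueness holds in the whole class of Definition \ref{defsol}, with no bound assumed on higher norms as $t\to0^+$.

\subsection{Earlier Work and Related Problems}

The model is a planar version of the vesicle model of Canham \cite{Canham} and Helfrich \cite{Helfrich}. For an extensible curve without bending one obtains the Peskin problem, whose well-posedness was established in \cite{LT,MRS}. Kuo, Lai, Mori and Rodenberg \cite{KLMR} determined the tension on a fixed inextensible curve. Theorem \ref{main} is due to Garc\'ia-Ju\'arez, Kuo and Mori \cite{GKM}, and we know of no proof other than theirs. More recently, Zhou \cite{Zhou} has treated open filaments in Sobolev spaces, and Ohm \cite{Ohm} a related nonlocal model for filaments in three dimensions.

The proof in \cite{GKM} estimates the nonlinearity in H\"older norms. It uses commutator and remainder bounds of every order, with base cases taken from \cite{KLMR,MRS}. These are followed by bounds for the tension, for the nonlinear terms and for the differences of both, and then by a bootstrap. Here two elementary $L^2$ bounds, Lemma \ref{comm} and Proposition \ref{rem}, replace all of those estimates. Bounds on differences come from the mean value theorem, and no operator is estimated in a higher norm. We use no result from the papers just cited.

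Several ideas are borrowed. The angle formulation, the extraction of $\frac14\La^3$ and the use of Duhamel's formula follow \cite{GKM}. Solving for the tension by the Fredholm alternative and the dissipation identity follows \cite{KLMR}. The form \eqref{divform} of the force appears in the numerical section of \cite{GKM}, and \cite{Zhou} combines it with commutators of $\La$ and with the same kind of splitting of the Stokeslet. Lemma \ref{comm} is an easy case of Calder\'on's commutator theorem \cite{Calderon}. Spatial smoothness is obtained by Angenent's parameter trick \cite{Angenent}, and the device of differentiating a symmetry to obtain higher regularity of a nonlinear map goes back to Ebin and Marsden \cite{EM}. Our contribution is the reduction to \eqref{reduced} with $M$ smooth from $h^{1,\gamma}$ into the bounded operators on $L^2$, and the observation that this fact yields the full theorem.

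\section{Calculus Estimates}\label{sec2}

Function spaces are over $\mbs$ unless indicated otherwise, and $\mc B(\cdot)$ denotes bounded real-linear operators. Constants may depend on $\gamma$. We use the standard embeddings
\begin{equation}\label{embed}
H^{3/2+\gamma}\subset h^{1,\gamma}\subset H^r\qquad(r<1+\gamma).
\end{equation}
A map between Banach spaces is called smooth if it is $C^\infty$ in the Fr\'echet sense. Bounded multilinear maps, inversion of operators and the exponential of a Banach algebra are smooth. So is the substitution $v\mapsto h\circ v$ on $C(K;V)$, whenever $K$ is compact and $h$ is smooth on the open set $V$. Finally, by Young's inequality,
\begin{equation}\label{young}
\Big\|\int_\mbs k(\cdot,\eta)g(\eta)\,d\eta\Big\|_{L^2}\le C\sup_{s\ne\eta}\big(\abs{s-\eta}^{1-\gamma}\abs{k(s,\eta)}\big)\norm{g}_{L^2}.
\end{equation}

\begin{lemma}[Commutator]\label{comm}
For complex-valued $f\in h^{1,\gamma}$ and $g\in H^1$, the commutator $[\La,f]g=\La(fg)-f\La g$ satisfies
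\[
\norm{[\La,f]g}_{L^2}\le C\norm f_{C^{1,\gamma}}\norm g_{L^2}.
\]
\end{lemma}

\begin{proof}
By density we may take $f$ and $g$ smooth. The singular integral formula for $\La$ gives
\[
[\La,f]g(s)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_\mbs\frac{f(s)-f(\eta)}{\sin^2\frac{s-\eta}2}\,g(\eta)\,d\eta .
\]
Write $f(s)-f(\eta)=f'(s)\sin(s-\eta)+O(\norm f_{C^{1,\gamma}}\abs{s-\eta}^{1+\gamma})$. Since $\sin x/\sin^2\frac x2=2\cot\frac x2$, the first term contributes $f'\,\mc Hg$, where the Hilbert transform $\mc H$ is bounded on $L^2$. The second term is covered by \eqref{young}.
\end{proof}

\begin{prop}[Remainder]\label{rem}
On the open set of $\bm X\in C^{2,\gamma}(\mbs;\mathbb C)$ with $\abs{\bm X}_*>0$ there is a smooth map $\bm X\mapsto\mc K(\bm X)\in\mc B(L^2)$ such that, for all $g\in H^1$, we have $\mc S\p_sg\in H^1$ and
\[
-\p_s\mc S\p_sg=\frac14\La g+\mc K(\bm X)g.
\]
\end{prop}

\begin{proof}
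The set is open because $\abs{\bm X}_*$ is a Lipschitz function of $\bm X\in C^1$. For $s,\eta\in\mathbb R$ put
\[
Q(s,\eta)=\frac{\bm X(s)-\bm X(\eta)}{2\sin\frac{s-\eta}2}=\omega(s-\eta)\,Q_0(s,\eta),\qquad
Q_0(s,\eta)=\int_0^1\bm X'\big(\eta+r(s-\eta)\big)\,dr,
\]
where $\omega(x)=x/(2\sin\frac x2)$ is smooth and at least $1$ for $\abs x<2\pi$. Adding $2\pi$ to either variable changes the sign of $Q$, so it is enough to estimate $Q$ on the compact set $0\le s\le2\pi$, $\abs{s-\eta}\le\pi$. There $\norm{Q_0}_{C^1}\le C\norm{\bm X}_{C^2}$, and for $s\ne\eta$
\[
\p_s\p_\eta Q_0=\frac{(s-\eta)\big(\bm X'(s)+\bm X'(\eta)\big)-2\big(\bm X(s)-\bm X(\eta)\big)}{(s-\eta)^3}.
\]
The numerator vanishes when $\bm X$ is a quadratic polynomial. By Taylor's formula it is therefore $O(\norm{\bm X}_{C^{2,\gamma}}\abs{s-\eta}^{2+\gamma})$. Hence $Q$ is $C^1$, and
\begin{equation}\label{Qbound}
\abs Q\ge\abs{\bm X}_*,\qquad
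\norm Q_{C^1}+\sup_{s\ne\eta}\abs{s-\eta}^{1-\gamma}\abs{\p_s\p_\eta Q}\le C\norm{\bm X}_{C^{2,\gamma}}.
\end{equation}

Since $G$ is even, $G(Q)$ is a $C^1$ function on $\mbs\times\mbs$. The formula for $G$ gives
\[
G\big(\bm X(s)-\bm X(\eta)\big)=-\frac1{4\pi}\log\Big|2\sin\frac{s-\eta}2\Big|\,I+G\big(Q(s,\eta)\big).
\]
Convolution with the first term multiplies the Fourier mode $k\ne0$ by $1/(4\abs k)$, which produces $\frac14\La g$. The second term contributes $-\int\p_\eta[G(Q)]\,g\,d\eta$ to $\mc S\p_sg$. The function $\p_\eta[G(Q)]$ is continuous, and for $s\ne\eta$ its derivative in $s$ is
\[
k(s,\eta)=DG(Q)[\p_s\p_\eta Q]+D^2G(Q)[\p_sQ,\p_\eta Q]=O(\abs{s-\eta}^{\gamma-1}).
\]
It is thus absolutely continuous in $s$. By Fubini's theorem and \eqref{young}, the asserted identity holds with $\mc K(\bm X)g=\int k(\cdot,\eta)g(\eta)\,d\eta$.

Finally, $Q$ is linear in $\bm X$, and $G$ is smooth away from the origin. By \eqref{Qbound}, the map $\bm X\mapsto\abs{s-\eta}^{1-\gamma}k$ is smooth into $L^\infty$. Then \eqref{young} shows that $\mc K$ is smooth.
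\end{proof}

To work on an open set, we define $A(\varphi)$ also when $\varphi$ is not closed. For real $\varphi\in h^{1,\gamma}$ let
\[
\bm\tau=e^{i(s+\varphi)},\qquad
\bm X(s)=\int_0^s\Big(\bm\tau(\eta)-\frac1{2\pi}\int_\mbs\bm\tau\Big)\,d\eta .
\]
Both $\bm\tau\in h^{1,\gamma}$ and $\bm X\in C^{2,\gamma}$ are periodic and depend smoothly on $\varphi$. For closed $\varphi$ they are the tangent and the curve considered above. Let $\mc O\subset h^{1,\gamma}$ be the open set where $\abs{\bm X}_*>0$, and define $A(\varphi)$ on $\mc O$ by \eqref{complex}. We write $f_a=f(\cdot+a)$ for the shift of a function $f$.

\begin{prop}\label{split}
There is a smooth map $B:\mc O\to\mc B(L^2)$ such that $A(\varphi)=\frac14\La+B(\varphi)$ on $H^1$. The set $\mc O$ is invariant under shifts, and $B(\varphi_a)w_a=(B(\varphi)w)_a$.
\end{prop}

\begin{proof}
Since $\abs{\bm\tau}=1$, Proposition \ref{rem} gives the identity with
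\[
B(\varphi)w=\frac14\,\bar{\bm\tau}\,[\La,\bm\tau]w+\bar{\bm\tau}\,\mc K(\bm X)(\bm\tau w).
\]
By Lemma \ref{comm}, the commutator extends to an element of $\mc B(L^2)$ that is a bounded linear function of $\bm\tau\in h^{1,\gamma}$. So $B$ is smooth. Replacing $\varphi$ by $\varphi_a$ shifts $\bm\tau$ and the chords of $\bm X$ by $a$ and multiplies them by $e^{-ia}$. This factor cancels in $A$, because $G(e^{-ia}\bm x)(e^{-ia}\bm F)=e^{-ia}G(\bm x)\bm F$.
\end{proof}

We end with the linear evolution. Set
\[
E(t)=e^{-\frac t4\La^3},\qquad \mc Df(t)=\int_0^tE(t-t')f(t')\,dt',\qquad q=\frac{12}{5-4\gamma},
\]
and let
\[
Y(T)=C([0,T];h^{1,\gamma})\cap L^q(0,T;H^2),
\]
with the sum of the two norms. For $\varphi\in Y(T)$ and $f\in L^q(0,T;L^2)$, the equation $\p_t\varphi+\frac14\La^3\varphi=f$ in the sense of distributions is equivalent to $\varphi=E(\cdot)\varphi(0)+\mc Df$. This is seen one Fourier mode at a time.

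\begin{lemma}[Semigroup]\label{semi}
For $0<T\le1$, $\varphi_0\in h^{1,\gamma}$ and $f\in L^q(0,T;L^2)$, the functions $E(\cdot)\varphi_0$ and $\mc Df$ belong to $Y(T)$, and
\[
\norm{E(\cdot)\varphi_0}_{Y(T)}\le C\norm{\varphi_0}_{C^{1,\gamma}},\qquad
\norm{\mc Df}_{Y(T)}\le CT^{1/12}\norm f_{L^q(0,T;L^2)}.
\]
\end{lemma}

\begin{proof}
We have $E(t)\varphi_0=\int_{\mathbb R}b(x)\,\varphi_0(\cdot-t^{1/3}x)\,dx$, where $\hat b(\xi)=e^{-\abs\xi^3/4}$. As $\hat b\in H^1(\mathbb R)$, the function $b$ is integrable. Shifts act on $h^{1,\gamma}$ as a strongly continuous group of isometries, so $E(t)$ is uniformly bounded and strongly continuous on $h^{1,\gamma}$.

By Plancherel's theorem, $E(t)$ maps $H^r$ to $H^{r'}$ with norm at most $Ct^{-(r'-r)/3}$ for $r\le r'$ and $t\le1$. Taking $r=\gamma+\frac78$, $r'=2$ and using \eqref{embed}, we get
\[
\norm{E(t)\varphi_0}_{H^2}\le Ct^{\frac1{24}-\frac1q}\norm{\varphi_0}_{C^{1,\gamma}},
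\]
which is in $L^q(0,1)$. For $\mc Df$ we take $r=0$. With $r'=2$, Young's inequality in time gives
\[
\norm{\mc Df}_{L^q(0,T;H^2)}\le CT^{1/3}\norm f_{L^q(0,T;L^2)}.
\]
With $r'=\frac32+\gamma$ we have $1-\frac1q-\frac{r'}3=\frac1{12}$, so H\"older's inequality gives
\[
\sup_{t\le T}\norm{\mc Df(t)}_{H^{3/2+\gamma}}\le CT^{1/12}\norm f_{L^q(0,T;L^2)}.
\]
Continuity of $\mc Df$ in this norm follows by approximating $f$ with smooth functions. We conclude by \eqref{embed}.
\end{proof}

\section{Tension Estimates}\label{sec3}

We first identify the cases in which the viscous dissipation vanishes.

\begin{lemma}[Dissipation]\label{diss}
Let $\varphi\in\mc O$ be closed and let $w\in H^1$ be complex-valued. Then $\int_\mbs w\cdot A(\varphi)w\,ds\ge0$. If equality holds, then $A(\varphi)w=0$ and $\p_s(\bm\tau w)=c\,\bm n$ for a real constant $c$.
\end{lemma}

\begin{proof}
Let $\bm F=\p_s(\bm\tau w)\in L^2$, and let $\bm m$ be the image of the measure $\bm F\,ds$ under $\bm X$. Define the locally integrable functions
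\[
\bm u=G*\bm m,\qquad p(\bm x)=\frac1{2\pi}\int\frac{\bm x-\bm y}{\abs{\bm x-\bm y}^2}\cdot d\bm m(\bm y).
\]
Since $G$ is the Stokeslet, $-\Delta\bm u+\nabla p=\bm m$ and $\nabla\cdot\bm u=0$ in $\mathbb R^2$. Since $\int\bm F\,ds=0$, we have $\bm u=O(\abs{\bm x}^{-1})$ and $\nabla\bm u,\,p=O(\abs{\bm x}^{-2})$ at infinity. If $\bm X(\eta_0)$ is a point of the curve nearest to $\bm x$, then $\abs{\bm x-\bm X(\eta)}\ge\frac12\abs{\bm X}_*\abs{\eta-\eta_0}$. So the integrands defining $\bm u(\bm x)$ are uniformly integrable for bounded $\bm x$, and $\bm u$ is continuous.

Let $\zeta_\varepsilon$ be an even mollifier and put $\bm u_\varepsilon=\zeta_\varepsilon*\bm u$. Multiply the mollified Stokes system by $\bm u_\varepsilon$ and integrate by parts. As $\varepsilon\to0$ we obtain
\[
\int_{\mathbb R^2}\abs{\nabla\bm u_\varepsilon}^2d\bm x=\int(\zeta_\varepsilon*\bm u_\varepsilon)\cdot d\bm m
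\longrightarrow\int_\mbs\bm F\cdot\mc S\bm F\,ds=\int_\mbs w\cdot A(\varphi)w\,ds.
\]
This proves the inequality. If the limit is zero, then $\bm u$ is constant, so $A(\varphi)w=0$ and $\nabla p=\bm m$. The pressure is then constant on each of the two components of the complement of the curve. The divergence theorem gives $\bm F=c\,\bm n$.
\end{proof}

For $\varphi\in\mc O$ and real $\nu\in H^1$, define
\[
L(\varphi)\nu=\re\big(A(\varphi)\nu\big)=\frac14\La\nu+\re\big(B(\varphi)\nu\big),
\]
and let $\mc U$ be the set of $\varphi\in\mc O$ for which $L(\varphi):H^1\to L^2$ is invertible. By Proposition \ref{split}, $\mc U$ is open and invariant under shifts.

\begin{prop}[Tension]\label{tension}
Every closed, nonconstant $\varphi\in\mc O$ belongs to $\mc U$.
\end{prop}

\begin{proof}
The operator $L(\varphi)$ differs from the isomorphism $I+\frac14\La:H^1\to L^2$ by a bounded operator on $L^2$, which is compact from $H^1$ to $L^2$. By the Fredholm alternative it suffices to prove injectivity. If $L(\varphi)\nu=0$, then $\int\nu\cdot A(\varphi)\nu\,ds=0$, and Lemma \ref{diss} gives
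\[
(\p_s\nu)\bm\tau-\nu\kappa\bm n=c\,\bm n.
\]
Thus $\nu$ and $\nu\kappa$ are both constant. Since $\kappa$ is not constant, $\nu=0$.
\end{proof}

For $\varphi\in\mc U$ and real $f\in L^2$, set
\[
P(\varphi)f=L(\varphi)^{-1}\re\big(B(\varphi)(if)\big),\qquad
M(\varphi)f=\im\big(B(\varphi)(if-P(\varphi)f)\big).
\]
By Proposition \ref{split}, the maps $P:\mc U\to\mc B(L^2,H^1)$ and $M:\mc U\to\mc B(L^2)$ are smooth, and they commute with shifts in the same sense as $B$. Suppose that $\varphi(t)\in\mc U\cap H^3$ and $\nu(t)\in H^1$. Taking real and imaginary parts, we find that \eqref{complex} is equivalent to
\begin{equation}\label{equiv}
\nu=P(\varphi)\,\p_s^2\varphi,\qquad
\p_t\varphi+\frac14\La^3\varphi=\mc N(\varphi):=M(\varphi)\,\p_s^2\varphi.
\end{equation}

\section{Local Well-Posedness}\label{sec4}

Fix $\varphi_0\in\mc U$. Choose $\rho\in(0,1]$ so that the closed ball $V\subset h^{1,\gamma}$ with center $\varphi_0$ and radius $2\rho$ lies in $\mc U$, and so that $M$ and its derivative are bounded on $V$. We solve
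\begin{equation}\label{duhamel}
\varphi=E(\cdot)\varphi_0+\mc D\mc N(\varphi).
\end{equation}

\subsection{Nonlinear and Contraction Estimates}

\begin{prop}\label{nonlin}
Let $0<T\le1$. The map $\mc N$ is smooth from the open set of $\mc U$-valued elements of $Y(T)$ into $L^q(0,T;L^2)$. There is $C_0$, independent of $T$, such that all $V$-valued $\varphi,\psi\in Y(T)$ satisfy
\begin{align*}
\norm{\mc D\mc N(\psi)}_{Y(T)}&\le C_0T^{1/12}\norm\psi_{Y(T)},\\
\norm{\mc D\mc N(\varphi)-\mc D\mc N(\psi)}_{Y(T)}&\le C_0T^{1/12}\big(1+\norm\psi_{Y(T)}\big)\norm{\varphi-\psi}_{Y(T)}.
\end{align*}
\end{prop}

\begin{proof}
The substitution $\varphi\mapsto M(\varphi)$ is smooth into $C([0,T];\mc B(L^2))$, and $\mc N(\varphi)$ is a bounded bilinear function of $M(\varphi)$ and $\p_s^2\varphi\in L^q(0,T;L^2)$. This proves smoothness. At almost every time, $\norm{\mc N(\psi)}_{L^2}\le C\norm\psi_{H^2}$, and by the mean value theorem
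\[
\norm{\mc N(\varphi)-\mc N(\psi)}_{L^2}\le C\norm{\varphi-\psi}_{H^2}+C\norm{\varphi-\psi}_{C^{1,\gamma}}\norm\psi_{H^2}.
\]
Now take $L^q$ norms in time and apply Lemma \ref{semi}.
\end{proof}

\subsection{Fixed Point}

Let $R=\norm{E(\cdot)\varphi_0}_{Y(1)}+\rho$, and fix $T\in(0,1]$ so small that
\[
\sup_{t\le T}\norm{E(t)\varphi_0-\varphi_0}_{C^{1,\gamma}}\le\frac\rho2,\qquad C_0T^{1/12}(1+R)\le\frac\rho2.
\]
For $0<\delta\le T$ and $V$-valued $\varphi,\psi\in Y(\delta)$ with $\norm\psi_{Y(\delta)}\le R$, Proposition \ref{nonlin} gives
\begin{equation}\label{half}
\norm{\mc D\mc N(\varphi)-\mc D\mc N(\psi)}_{Y(\delta)}\le\frac12\norm{\varphi-\psi}_{Y(\delta)}.
\end{equation}
No bound on $\norm{\varphi}_{Y(\delta)}$ is required here, a fact we will use for uniqueness.

\begin{prop}\label{fixed}
Equation \eqref{duhamel} has a solution $\psi\in Y(T)$ with $\norm\psi_{Y(T)}\le R$ and $\norm{\psi(t)-\varphi_0}_{C^{1,\gamma}}\le\rho$ for all $t\in[0,T]$.
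\end{prop}

\begin{proof}
Every element of the closed ball of $Y(T)$ with center $E(\cdot)\varphi_0$ and radius $\rho/2$ obeys these two bounds. The right-hand side of \eqref{duhamel} maps this ball into itself by Proposition \ref{nonlin}, and it is a contraction there by \eqref{half}.
\end{proof}

\subsection{Parabolic Smoothing}

\begin{prop}[Smoothing]\label{smooth}
The solution $\psi$ of Proposition \ref{fixed} and the function $\nu=P(\psi)\p_s^2\psi$ belong to $C^\infty(\mbs\times(0,T])$.
\end{prop}

\begin{proof}
We begin with regularity in $s$. For $c\in\mathbb R$ let $\psi^c(s,t)=\psi(s+ct,t)$. Shifts are strongly continuous isometries of $h^{1,\gamma}$ and $H^2$, so $c\mapsto\psi^c$ is continuous into $Y(T)$. Since $\mc N$ commutes with shifts,
\[
\p_t\psi^c+\frac14\La^3\psi^c=\mc N(\psi^c)+c\,\p_s\psi^c,\qquad \psi^c(0)=\varphi_0.
\]
Equivalently, $\Phi(\psi^c,c)=0$, where
\[
\Phi(\varphi,c)=\varphi-E(\cdot)\varphi_0-\mc D\big(\mc N(\varphi)+c\,\p_s\varphi\big).
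\]
By Proposition \ref{nonlin}, $\Phi$ is a smooth $Y(T)$-valued map near $(\psi,0)$. All elements of $Y(T)$ close to $\psi$ are $V$-valued, so \eqref{half} gives $\norm{D_\varphi\Phi(\psi,0)-I}\le\frac12$. By the implicit function theorem, the zeros of $\Phi$ near $(\psi,0)$ form the graph of a smooth function of $c$. Hence $c\mapsto\psi^c\in Y(T)$ is smooth near $c=0$. Comparing Fourier coefficients, we see that its $k$-th derivative at $c=0$ is $t^k\p_s^k\psi$. Therefore $\psi\in C((0,T];H^m)$ for every $m$.

We turn to regularity in $t$. Suppose that $\psi\in C^j((0,T];H^m)$ for every $m$. The map $\mc N:\mc U\cap H^3\to L^2$ is smooth, and $\mc N(\psi(t))_a=\mc N(\psi(t)_a)$. Differentiating this identity $k\ge1$ times in $a$ at $a=0$ expresses $\p_s^k\mc N(\psi)$ as a finite sum of terms
\[
D^l\mc N(\psi)\big[\p_s^{k_1}\psi,\dots,\p_s^{k_l}\psi\big].
\]
Each of them, like $\mc N(\psi)$ itself, is in $C^j((0,T];L^2)$ by the chain rule. Thus $\mc N(\psi)\in C^j((0,T];H^m)$ for every $m$, and the equation for $\psi$ gives $\psi\in C^{j+1}((0,T];H^m)$ for every $m$. By induction, $\psi$ is smooth. The same differentiation, applied to the map $\varphi\mapsto P(\varphi)\p_s^2\varphi$, shows that $\nu$ is smooth.
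\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Proposition \ref{rem}, $\mc S\p_s(\bm\tau w)\in H^1$ whenever $w\in H^1$, so its classical and weak derivatives agree almost everywhere. Hence every strong solution satisfies \eqref{complex}. Assume first that $\varphi_0$ is not constant. Then $\varphi_0\in\mc U$ by Proposition \ref{tension}, and the results of this section apply.

\smallskip
\noindent\emph{Existence.} Take $\psi$ and $\nu$ from Proposition \ref{smooth}, and put $\sigma=\nu+\frac12(1+\p_s\psi)^2$. By \eqref{equiv}, the pair $(\psi,\nu)$ solves \eqref{complex}. Multiplying that equation by $\bm\tau=e^{i(s+\psi)}$ gives
\[
\p_t\bm\tau=\p_s\mc S\bm F.
\]
The left-hand side is smooth, so this identity holds pointwise. Its right-hand side has mean zero. Thus $\int_\mbs\bm\tau\,ds$ keeps its initial value $0$, and every $\psi(t)$ is closed. The identity is then exactly \eqref{system}. Moreover $\abs{\psi(t)}_*>0$ because $\psi(t)\in\mc O$, and $\psi(t)\to\varphi_0$ in $C^{1,\gamma}$ because $\psi\in Y(T)$. So $(\psi,\sigma)$ is a strong solution, smooth for $t>0$.

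\smallskip
\noindent\emph{Uniqueness.} Let $(\varphi,\tilde\sigma)$ be a strong solution on $[0,T']$, $T'\le T$, with datum $\varphi_0$. Then $\varphi\in C([0,T'];h^{1,\gamma})$. Let $t_0\ge0$ be the largest time such that $\varphi=\psi$ on $[0,t_0]$, and suppose that $t_0<T'$. Since $\psi(t_0)$ is interior to $V$, there is $\delta>0$ with $t_0+2\delta\le T'$ and $\varphi(t)\in V$ for $t\in[t_0,t_0+2\delta]$. For $0<\varepsilon<\delta$, the functions
\[
\varphi^\varepsilon(t)=\varphi(t_0+\varepsilon+t),\qquad \tilde\psi(t)=\psi(t_0+t)
\]
belong to $Y(\delta)$ and take values in $V$, and $\|\tilde\psi\|_{Y(\delta)}\le R$. By \eqref{equiv}, each solves \eqref{duhamel} with its own initial value. Subtracting the two equations and using Lemma \ref{semi} and \eqref{half}, we obtain
\[
\frac12\big\|\varphi^\varepsilon-\tilde\psi\big\|_{Y(\delta)}\le C\norm{\varphi(t_0+\varepsilon)-\varphi(t_0)}_{C^{1,\gamma}}.
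\]
Letting $\varepsilon\to0$ gives $\varphi=\psi$ on $[t_0,t_0+\delta]$, a contradiction. So $\varphi=\psi$ on $[0,T']$, and the first equation in \eqref{equiv} gives $\tilde\sigma=\sigma$.

\smallskip
\noindent\emph{The circle.} If $\varphi_0$ is constant, then $\varphi=\varphi_0$, $\sigma=\frac12$ is a smooth solution, since $w=0$. For any strong solution with this datum, the scalar product of \eqref{complex} with $w=\nu-i\p_s^2\varphi$ gives
\[
\frac12\frac d{dt}\int_\mbs(\p_s\varphi)^2\,ds=-\int_\mbs w\cdot A(\varphi)w\,ds\le0 .
\]
The integral on the left tends to $0$ as $t\to0^+$, so it vanishes identically, and equality holds in Lemma \ref{diss}. From $A(\varphi)w=0$ we get $\p_t\varphi=0$, that is, $\varphi=\varphi_0$. From $\p_s(\nu\bm\tau)=c\,\bm n$ we get $\p_s\nu=0$, so $\sigma$ depends on $t$ alone. This completes the proof. \qed

\end{document}
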